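\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Cat}{\operatorname{Cat}}

\title{Computing the Triplet Distance Between Trees\\ in $\Oh(n\sqrt{\log n})$ Time and in the Sorting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triplet distance between two rooted unordered trees on the same $n$ leaf labels counts the sets of three labels on which the trees disagree. For arbitrary trees, the best known bounds are $\Oh(n\log n)$ time and $\Oh(\frac nB\log_2\frac nM)$ I/Os, both achieved by a cache oblivious algorithm of Brodal and Mampentzidis. Time $o(n\log n)$ was known only for restricted shapes, such as two caterpillars.

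We improve both bounds for trees of arbitrary shape and degree, deterministically and in linear space. Our first algorithm takes $\Oh(n\sqrt{\log n})$ time on the word RAM. Any further improvement would also improve the Chan--P\u{a}tra\c{s}cu bound for counting inversions. Our second algorithm is cache oblivious and, with a tall cache, takes $\Oh(\frac nB\log_{M/B}\frac nB)$ I/Os. In the comparison model we prove that this is optimal, and that no cache oblivious algorithm achieves it without a tall cache assumption.
\end{abstract}

\section{Introduction}

Evolutionary trees inferred for the same species often differ, and a distance measure tells us by how much. For rooted trees a standard choice is the triplet distance of Dobson~\cite{Dobson}. It has been computable in $\Oh(n\log n)$ time since 2013~\cite{BFMPS}. Brodal and Mampentzidis~\cite{BM} matched this time with a cache oblivious algorithm. They asked whether its I/O cost can be lowered to that of sorting, and whether linear time is possible. We answer the first question affirmatively. For the second, we lower the running time to the point where further progress requires a faster algorithm for counting inversions.

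\paragraph{Problem Definition.}
Trees are rooted and unordered, and every internal node has at least two children. We write $L(u)$ for the set of leaf labels below a node $u$, and $\lca$ for lowest common ancestors. Three leaves have topology $xy|z$ if $\lca(x,y)$ is a proper descendant of $\lca(x,z)$. They form a \emph{fan} if all three pairs have the same $\lca$. The input consists of two trees $T_1,T_2$ with labels $1,\dots,n$, each listed in depth first order. If $S(T_1,T_2)$ is the number of \emph{shared} triplets, those with the same topology in both trees, then the triplet distance is $D(T_1,T_2)=\binom n3-S(T_1,T_2)$.

Time is measured on a word RAM with words of $\Theta(\log n)$ bits and the usual operations, including multiplication. I/Os are measured in the I/O model~\cite{AV} and the cache oblivious model~\cite{FLPR}, with a cache of $M$ words and blocks of $B$ words. We assume that $n\ge B$ and that $M/B$ is at least a suitable constant. Logarithms are binary by default, and
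\[
\sort(n)=\tfrac nB\max\{1,\log_{M/B}\tfrac nB\}.
\]
The cache is \emph{tall} if $M\ge B^{1+\varepsilon}$ for a fixed $\varepsilon>0$. Under this assumption, $n$ keys can be sorted cache obliviously with $\Oh(\sort(n))$ I/Os, $\Oh(n\log n)$ time and linear space~\cite{FLPR,BF02}. When $M$ and $B$ are known, the assumption is not needed~\cite{AV}.

\begin{center}\small
\begin{tabular}{clcccc}
\toprule
Year & Reference & Time & I/Os & Space & Trees\\
\midrule
2013 & Sand et al.~\cite{Sand} & $\Oh(n\log^2n)$ & -- & $\Oh(n)$ & binary\\
2013 & Brodal et al.~\cite{BFMPS} & $\Oh(n\log n)$ & -- & $\Oh(n\log n)$ & all\\
2017 & Brodal, Mampentzidis~\cite{BM} & $\Oh(n\log n)$ & $\Oh(\frac nB\log_2\frac nM)$ & $\Oh(n)$ & all\\
2021 & Jansson, Lee~\cite{JL} & $\Oh(n\sqrt{\log n})$ & -- & -- & caterpillars\\
2026 & Theorem~\ref{thm:ram} & $\Oh(n\sqrt{\log n})$ & -- & $\Oh(n)$ & all\\
2026 & Theorem~\ref{thm:io} & $\Oh(n\log n)$ & $\Oh(\sort(n))$ & $\Oh(n)$ & all\\
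\bottomrule
\end{tabular}
\end{center}

\paragraph{Related Work.}
Quadratic algorithms were given by Critchlow et al.~\cite{CPQ} for binary trees and by Bansal et al.~\cite{BDF} for general trees. The table lists the later improvements. Jansson and Rajaby~\cite{JR} gave a practical $\Oh(n\log^3n)$ time algorithm based on heavy paths. Jansson and Lee~\cite{JL} broke the $n\log n$ barrier for two \emph{caterpillars}, trees in which every node has at most one internal child. They use the offline range counting algorithm of Chan and P\u{a}tra\c{s}cu~\cite{CP}, which also counts the inversions of a permutation in $\Oh(n\sqrt{\log n})$ time. To our knowledge that bound has not been improved. Kempa and Kociumaka~\cite{KK} showed that improving it would speed up dictionary matching on packed strings. The quartet distance, the analogous measure for unrooted trees, behaves differently: Dudek and Gawrychowski~\cite{DG} proved it equivalent to counting 4-cycles in graphs.

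\paragraph{Contribution.}
We prove the following for trees of arbitrary degree.
\begin{itemize}
\item The triplet distance can be computed in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space (Theorem~\ref{thm:ram}). Counting inversions reduces to it in linear time (Lemma~\ref{lem:inv}).
\item It can be computed with $\Oh(\sort(n))$ I/Os, $\Oh(n\log n)$ time and $\Oh(n)$ space. This is done cache obliviously if the cache is tall, and for all $M$ and $B$ if they are known (Theorem~\ref{thm:io}).
\item In the comparison model, $\Omega(\sort(n))$ I/Os are necessary, and a cache oblivious algorithm cannot meet this bound for all $M$ and $B$ (Theorem~\ref{thm:lower}).
\end{itemize}
The two upper bounds come from two different algorithms. They are theoretical results, and we have not implemented them.

\paragraph{Outline of the Paper.}
Section~\ref{sec:prev} reviews the techniques we build on. Section~\ref{sec:formula} derives a counting formula, which Section~\ref{sec:ram} evaluates on the word RAM and Section~\ref{sec:io} in external memory. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists open problems.

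\section{Previous Approaches}
\label{sec:prev}

\paragraph{Coloring and Contracting.}
The subquadratic algorithms for general trees color the leaves according to their position relative to a node of $T_1$, and count colored triplets in $T_2$~\cite{Sand,BFMPS,JR}. Brodal and Mampentzidis~\cite{BM} make $T_1$ left-heavy and decompose it recursively. For each component they scan a contraction of $T_2$ whose counters summarize the removed leaves. We adopt this general plan. In their algorithm, each of the $\Theta(\log n)$ levels of the recursion scans $\Theta(n)$ counters of a full word each. To improve on this, many levels must be processed for the price of one.

\paragraph{Processing Many Levels at Once.}
Chan and P\u{a}tra\c{s}cu~\cite{CP} process $\sqrt{\log n}$ levels of a range counting recursion in linear time. They cut the input into short pieces, in which all numbers are small enough to be packed. In our setting, the counters for removed leaves stay large however small the piece is. We therefore derive a formula that is \emph{linear} in these counters, and compute their coefficients separately.

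In the cache oblivious model, the lazy funnels of Brodal and Fagerberg~\cite{BF02} process $\Theta(\log M)$ levels of binary merging for the price of a scan. Their analysis needs mergers with constant size state, whereas contracting a tree normally needs a stack. We use linearity again to reverse the flow of information, and then merge contracted trees without a stack.

\section{The New Counting Formula}
\label{sec:formula}

\subsection{The Split Tree}

Let $T$ be a tree. Order the children of each node so that the first child has the most leaves, and call the other children \emph{light}. Number the leaves from left to right, so that every $L(u)$ is an interval. A \emph{heavy path} $u_0,\dots,u_t$ starts at a leaf $u_0$, has $u_{i-1}$ as the first child of $u_i$, and ends at the root or at a light node. Its \emph{groups} are the intervals $G_0=L(u_0)$ and $G_i=L(u_i)\setminus L(u_{i-1})$ for $i\ge1$.

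For a sequence of adjacent intervals, give $[a,a']$ the key $a+a'$. The \emph{trie} of the sequence is the compacted binary trie of these keys, all written with the same number of bits. Its leaves are the intervals in their original order. This use of midpoints goes back to Gilbert and Moore~\cite{GM}.

We define a binary tree $H(u_t)$ recursively. Start with the trie of $G_0,\dots,G_t$, called a \emph{path trie}. Replace each $G_i$ with $i\ge1$ by the trie of the intervals $L(c)$ of the light children $c$ of $u_i$, called a \emph{fan trie}. Finally replace each $L(c)$ by $H(c)$. The \emph{split tree} of $T$ is $H(\text{root})$. It has the same leaves as $T$, and each internal node is a \emph{path node} or a \emph{fan node}, according to its trie.

\begin{lemma}\label{lem:split}
In a split tree, a node $16$ levels below a node $w$ has at most $|L(w)|/2$ leaves. In particular the height is $\Oh(\log n)$. The split tree can be built, in preorder, with $\Oh(1)$ scans using a stack and $\Oh(1)$ sorts of $\Oh(n)$ integers of $\Oh(\log n)$ bits.
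\end{lemma}

\begin{proof}
Consider an internal trie node whose intervals have total length $W$. Its smallest and largest keys differ by at least $W$ and by less than $2W$. The keys of either child are within $2W$ of the value at which the node splits, so they lie in a dyadic interval of length less than $4W$. This length at least halves with each further level. Hence an internal node four levels down in the same trie has total length less than $W/2$.

Suppose that a downward path of $16$ edges does not halve the number of leaves. Then it ends in an internal node, and leaves each trie after at most four edges. Path and fan tries alternate, so it passes through two fan tries. It thus reaches two nested light nodes of $T$. The lower has at most half the leaves of the upper, a contradiction.

For the construction, a bottom-up scan finds subtree sizes and first children, and a top-down scan finds the new intervals. Sorting brings together the nodes of each heavy path, which share their left endpoint, and the light children of each node. A compacted trie is built from sorted keys in one scan with a stack. Sorting all trie nodes by left endpoint, and then by decreasing length, gives the preorder.
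\end{proof}

From now on $H$ is the split tree of $T_1$. By sorting, we rename the labels of both trees to the leaf numbers of $T_1$. The children of an internal node $w$ of $H$ are $w_1$ and $w_2$, from left to right. We assign to $w$ an interval $J_w\supseteq L(w)$:
\begin{itemize}
\item if $w$ is a path node with $L(w)=G_i\cup\dots\cup G_j$, then $J_w=L(u_j)$;
\item if $w$ is in the fan trie of $u_i$, then $J_w=L(u_i)$.
\end{itemize}
Let $Z_w=J_w\setminus L(w)$, and let $Z_w=\emptyset$ for leaves $w$. At the root, $Z_w$ is empty.

\begin{lemma}\label{lem:top}
Let $w$ be an internal node of $H$.
\begin{enumerate}
\item Let $x\in L(w_1)$, $y\in L(w_2)$ and $z\notin L(w)$. If $z\notin J_w$, their topology in $T_1$ is $xy|z$. If $z\in Z_w$, it is $xz|y$ when $w$ is a path node, and a fan when $w$ is a fan node.
\item For each child $w'$ of $w$, with sibling $w''$, there are bits $\kappa_{w'},\delta_{w'}$ such that $Z_{w'}$ is the disjoint union of $Z_w$ (if $\kappa_{w'}=1$) and $L(w'')$ (if $\delta_{w'}=1$).
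\end{enumerate}
\end{lemma}

\begin{proof}
For a path node we have $x\in G_p$ and $y\in G_q$ with $i\le p<q\le j$, so $\lca(x,y)=u_q$. A leaf outside $J_w$ is not below $u_q$. A leaf $z\in Z_w=G_0\cup\dots\cup G_{i-1}$ has $\lca(x,z)=u_p$. For a fan node, $x$ and $y$ are below different children of $u_i$, and a leaf in $Z_w$ is below a third child. This proves the first part.

For the second, take $(\kappa_{w'},\delta_{w'})=(0,0)$ if $w'$ is a leaf or the root of some $H(c)$. Otherwise take $(1,0)$ if $w$ is a path node and $w'=w_1$, and $(1,1)$ in the remaining cases. Each case follows directly from the definition of $J_{w'}$.
\end{proof}

We store $L(w)$, $J_w$, the type of $w$ and the two bits with each node when $H$ is built.

\subsection{Counting Shared Triplets}

For a set $X$ of leaves and an edge $e=(v,c)$ of $T_2$, where $v$ is the parent, define
\[
X[e]=\bigl(|X\cap L(v)|,\ |X\cap L(c)|\bigr).
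\]
The edge is \emph{active} for $X$ if $0<|X\cap L(c)|<|X\cap L(v)|$. It is then active for all supersets of $X$. The \emph{contraction} $T_2|X$ is the tree whose nodes are the leaves in $X$ and their lowest common ancestors. Its at most $2|X|-2$ edges correspond to the edges active for $X$, and we identify the two. This does not change $Y[e]$ for any $Y\subseteq X$. We use the same notation in other trees.

For vectors $r=(r_v,r_c)$ and $b=(b_v,b_c)$, put $\alpha=r_c(b_v-b_c)$ and $\beta=b_c(r_v-r_c)$, and define
\[
\psi(r,b)=\alpha\,(r_v+b_v),\qquad
\varphi_{\mathrm{path}}(r,b)=(\alpha,\alpha),\qquad
\varphi_{\mathrm{fan}}(r,b)=(2\alpha,-\alpha-\beta).
\]
Both maps $\varphi$ are bilinear. For an internal node $w$ of $H$, color $L(w_1)$ red, $L(w_2)$ blue and $Z_w$ green, and write
\[
r_w(e)=L(w_1)[e],\qquad b_w(e)=L(w_2)[e],\qquad g_w(e)=Z_w[e].
\]
Let $\psi_w(e)$ and $\varphi_w(e)$ be the values at $(r_w(e),b_w(e))$ of $\psi$ and of the map $\varphi$ for the type of $w$. Both vanish unless $e$ is active for $L(w)$. A dot denotes the inner product.

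\begin{lemma}\label{lem:formula}
With $w$ ranging over the internal nodes of $H$ and $e$ over the edges of $T_2$,
\[
S(T_1,T_2)=S_0+\sum_w\sum_e\bigl(\psi_w(e)+\varphi_w(e)\cdot g_w(e)\bigr),
\]
where
\[
S_0=\sum_w|L(w_1)|\,|L(w_2)|\,(n-|J_w|)-\sum_{\{x,y\}}|L(\lca_{T_2}(x,y))|.
\]
\end{lemma}

\begin{proof}
Since $H$ is binary, every set of three leaves can be written in exactly one way as $x\in L(w_1)$, $y\in L(w_2)$, $z\notin L(w)$. Fix $w$, $x$ and $y$. Let $v=\lca_{T_2}(x,y)$, and let $c$ and $c'$ be the children of $v$ above $x$ and $y$. Write $r_u,b_u,g_u$ for the numbers of red, blue and green leaves below a node $u$ of $T_2$.

By Lemma~\ref{lem:top}, a leaf $z\notin J_w$ gives a shared triplet exactly when $z\notin L(v)$. The number of such leaves is
\[
n-|J_w|-|L(v)|+(r_v+b_v+g_v).
\]
The number of $z\in Z_w$ giving a shared triplet is $g_c$ for a path node, and $g_v-g_c-g_{c'}$ for a fan node.

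Now sum over $w,x,y$. Each pair of leaves occurs for exactly one $w$, so the terms $n-|J_w|-|L(v)|$ add up to $S_0$. For an edge $(v,c)$, the number $\alpha$ counts the red-blue pairs with $\lca$ equal to $v$ whose red leaf is below $c$. The number $\beta$ counts those whose blue leaf is below $c$. The remaining terms therefore add up to the stated double sum.
\end{proof}

The value $S_0$ takes one scan of $H$ and one of $T_2$, since $\binom{|L(v)|}2-\sum_c\binom{|L(c)|}2$ pairs have $\lca$ equal to $v$. The next two sections evaluate the double sum.

\section{The New Algorithm for the Word RAM}
\label{sec:ram}

\paragraph{Overview.}
Let $\tau=\lceil\sqrt{\log n}\,\rceil$ and $s=2^\tau$. We process $H$ top-down, $\tau$ levels at a time. For each such layer we cut the contraction of $T_2$ into chunks of size $\Oh(s)$. The work inside a chunk consists of scans over $\Oh(\tau)$-bit numbers, which table lookup speeds up by a factor $\tau$. The large numbers are inserted afterwards.

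\subsection{Packed Stack Programs}

A \emph{stack program} is a fixed program with $\Oh(1)$ integer registers and $\Oh(1)$ stacks. A step is a push, a pop, an emptiness test, an arithmetic operation or a branch on a comparison. Input and output are held on stacks. The following is the simulation of Turing machines by Hopcroft, Paul and Valiant~\cite{HPV}, with a larger alphabet.

\begin{lemma}\label{lem:stack}
Fix a stack program and a constant $a$. After $\Oh(n)$ preprocessing time, any run with $t$ steps, with input and output of total length $\ell$, and with all values in $[-s^a,s^a]$, can be simulated in $\Oh(1+\ell+t/\tau)$ time and space.
\end{lemma}

\begin{proof}
Store every stack packed, with $\Oh(\tau)$ bits per entry and with padding symbols below its bottom. The next $q$ steps depend only on the program counter, the registers and the top $q+1$ entries of each stack. For large $n$ and a suitable $q=\Theta(\tau)$, this information fits in $\frac12\log n$ bits. We tabulate the effect of $q$ steps for all possibilities, in $o(n)$ time. One lookup and $\Oh(1)$ shifts then perform $q$ steps. Packing the input and unpacking the output takes $\Oh(\ell)$ time.
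\end{proof}

The \emph{Euler string} of a tree has one symbol for each leaf, and for each edge a pair of parentheses enclosing the subtree below it. Deleting the leaves outside $X$ and the parentheses of the edges not active for $X$ gives the Euler string of the contraction to $X$. Given marked leaves $Y$, a stack program can attach $Y[e]$ to both parentheses of every edge $e$ in linearly many steps. A forward pass counts the marked leaves inside each pair. A backward pass gives each pair the count of the surrounding pair, or of the whole string if there is none.

\subsection{Layers and Chunks}

Let $w_0$ be an internal node of $H$ and $m=|L(w_0)|$. The \emph{layer} of $w_0$ consists of the internal nodes less than $\tau$ levels below $w_0$, including $w_0$. Its \emph{frontier} consists of the children of layer nodes that are not in the layer. There are $k\le\min\{s,m\}$ frontier nodes, and their leaf sets partition $L(w_0)$.

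The \emph{instance} of $w_0$ is the tree $T=T_2|L(w_0)$, with $g_{w_0}(e)$ attached to every edge $e$. From it we will compute the terms of Lemma~\ref{lem:formula} for all $w$ in the layer, and the instances of the frontier nodes.

For $w$ in the layer or the frontier, let $Z'_w=Z_w\cap L(w_0)$. Let $\eta_w$ be the product of the bits $\kappa$ on the path from $w_0$ to $w$, excluding $w_0$. By Lemma~\ref{lem:top} and induction, the sets $Z'_w$ obey the same recurrence as the sets $Z_w$, starting from $Z'_{w_0}=\emptyset$, and
\begin{equation}\label{eq:green}
g_w(e)=Z'_w[e]+\eta_w\,g_{w_0}(e).
\end{equation}
With sums over $w$ ranging over the layer, its contribution is therefore
\begin{equation}\label{eq:layer}
\sum_e\sum_w f_w(e)+\sum_e\Psi(e)\cdot g_{w_0}(e),
\end{equation}
where $f_w(e)=\psi_w(e)+\varphi_w(e)\cdot Z'_w[e]$ and $\Psi(e)=\sum_w\eta_w\varphi_w(e)$. Neither $f_w$ nor $\Psi$ depends on leaves outside $L(w_0)$.

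A \emph{chunk} is a connected set of edges of $T$. Its highest node is its \emph{top}. Apart from the top, at most one of its nodes is incident to edges outside the chunk. That node is the \emph{bottom}, and none of its child edges is in the chunk. We use a standard clustering in the style of Frederickson~\cite{Fred}.

\begin{lemma}\label{lem:chunks}
In $\Oh(m)$ time the edges of $T$ can be partitioned into $\Oh(1+m/s)$ chunks of at most $2s$ edges each.
\end{lemma}

\begin{proof}
Going bottom-up, mark a node if at least $s$ nodes, itself included, can be reached from it downwards without entering a marked node. Then also mark the root and all lowest common ancestors of marked nodes. This gives $\Oh(1+m/s)$ marked nodes, all internal.

Each child edge of a marked node, together with the edges reachable from it through unmarked nodes, forms a \emph{part}. A part has fewer than $s$ unmarked nodes. It has at most one marked node besides its top, since the marked nodes are closed under $\lca$. So it has at most $s$ edges. Each part with a marked bottom becomes a chunk, and there is at most one such part per bottom. The other parts with a common top are combined greedily into chunks of between $s$ and $2s$ edges, leaving at most one smaller chunk per top.
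\end{proof}

For a chunk $C$, let $R$ be the set of leaves of $T$ in $C$. Form a tree $T_C$ from $C$ with two \emph{dummy} leaves. The first, $\star$, is the bottom, and stands for the set $U_\star$ of leaves of $T$ below it. The second, $\diamond$, is a new child of the top. It stands for the set $U_\diamond$ of leaves below the top that are not in $R\cup U_\star$. If there is no bottom, omit $\star$ throughout. For $X\subseteq L(w_0)$ and $e\in C$,
\begin{equation}\label{eq:dummy}
X[e]=(X\cap R)[e]+\sum_{y\in\{\star,\diamond\}}|X\cap U_y|\;\{y\}[e],
\end{equation}
where the brackets on the right are evaluated in $T_C$.

The \emph{histogram} of a set of leaves lists how many of them lie below each of the $k$ frontier nodes. We compute the histogram of each $R$ directly. Those of the subtrees at marked nodes follow by bottom-up addition, and those of the sets $U_\diamond$ by subtraction. The total time is $\Oh(m+k(1+m/s))=\Oh(m)$.

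\begin{lemma}\label{lem:chunk}
Given the histograms of $U_\star$ and $U_\diamond$, the following can be computed for a chunk $C$ in $\Oh(|C|+k)$ time:
\begin{enumerate}
\item[(a)] the sum of $f_w(e)$ over all $e\in C$ and all layer nodes $w$;
\item[(b)] $\Psi(e)$ for every $e\in C$;
\item[(c)] for every frontier node $w$, the edges $e\in C$ active for $L(w)$, together with $Z'_w[e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w$ in the layer or frontier, let $R_w=L(w)\cap R$ and $X_w=R_w\cup\{\star,\diamond\}$. If $e\in C$ is active for $L(w)$ in $T$, then it is active for $X_w$ in $T_C$. Let $E_w$ be the set of edges of $C$ active for $X_w$. One bottom-up and one top-down pass over the layer and frontier give all numbers $|L(w)\cap U_y|$ and $|Z'_w\cap U_y|$, in $\Oh(k)$ time. These numbers may be large, and they are not given to the stack program below.

\emph{The stack program.} Its input has two parts. The first is the Euler string of $T_C$, with the edges numbered consecutively and each leaf of $R$ carrying the index of its frontier node. The second is the layer and frontier in preorder, with the types, the bits $\kappa,\delta$, and the range of frontier indices below each child.

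The program traverses the layer depth first. On entering $w$ it has the Euler string of $T_C|X_w$, with $(Z'_w\cap R)[e]$ attached to each edge. At a layer node, $\Oh(1)$ passes also attach $R_{w_1}[e]$, $R_{w_2}[e]$, $\{\star\}[e]$ and $\{\diamond\}[e]$. These values determine which edges are active for $X_{w_1}$ and $X_{w_2}$, and by Lemma~\ref{lem:top} the values attached to them. So the string of each child is obtained by filtering a copy of the string of $w$. The strings of the ancestors wait on a stack. The program produces three outputs.
\begin{enumerate}
\item For each layer node $w$, it treats the six numbers $|X\cap U_y|$, for $X\in\{L(w_1),L(w_2),Z'_w\}$ and $y\in\{\star,\diamond\}$, as unknowns. By~\eqref{eq:dummy}, $\sum_{e\in E_w}f_w(e)$ is a polynomial of degree at most three in these unknowns. The program outputs its $\Oh(1)$ coefficients.
\item For each $e\in C$, it outputs $\Psi^R(e)=\sum_w\eta_w\,\varphi_{\theta(w)}(R_{w_1}[e],R_{w_2}[e])$, where $\theta(w)$ is the type of $w$. The term of $w$ vanishes outside $E_w$. To form the sum, each layer node returns its own term plus $\kappa_{w_1}$ and $\kappa_{w_2}$ times the values returned by its children, and frontier nodes return zero. The edge list of a child is a subsequence of that of its parent, so the addition takes one simultaneous pass.
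\item For each frontier node $w$ and each $e\in E_w$, it outputs the number of $e$, $R_w[e]$ and $(Z'_w\cap R)[e]$.
\end{enumerate}
A node $w$ costs $\Oh(|X_w|)$ steps, and the sets $R_w$ on one level are disjoint. The run therefore has $\Oh(\tau|C|+k)$ steps. Input and output have length $\Oh(|C|+k)$, and all values are bounded by a fixed power of $s$. By Lemma~\ref{lem:stack} the run takes $\Oh(|C|+k)$ time.

\emph{Inserting the large numbers.} Evaluating the polynomials gives (a). The third output and~\eqref{eq:dummy} give $L(w)[e]$ and $Z'_w[e]$ for all $e\in E_w$, and hence (c).

For (b), expand both arguments of $\varphi_w(e)$ by~\eqref{eq:dummy} and use bilinearity. The terms without a dummy add up to $\Psi^R(e)$. Fix a type $\theta$ and a dummy $y$. The terms with $y$ in the second argument and no dummy in the first add up to
\[
\varphi_\theta\Bigl(\sum_{w:\,\theta(w)=\theta}\eta_w\,|L(w_2)\cap U_y|\;R_{w_1}[e],\ \ \{y\}[e]\Bigr).
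\]
Give each leaf $x\in R$ the weight $\sum\eta_w|L(w_2)\cap U_y|$, summed over the layer nodes $w$ of type $\theta$ with $x\in L(w_1)$. The first argument above is then the pair of total weights below the two ends of $e$. The weight of $x$ depends only on its frontier node, so one top-down pass over the layer gives all weights in $\Oh(k)$ time. Subtree sums in $T_C$ take $\Oh(|C|)$ time. The terms with a dummy only in the first argument are symmetric.

Finally, the terms with dummies $y$ and $y'$ in the two arguments add up to $\varphi_\theta(\{y\}[e],\{y'\}[e])$ times the scalar $\sum_{w:\,\theta(w)=\theta}\eta_w|L(w_1)\cap U_y|\,|L(w_2)\cap U_{y'}|$. This scalar is independent of $e$ and takes $\Oh(k)$ time. There are $\Oh(1)$ choices of $\theta,y,y'$.
\end{proof}

\subsection{The Main Algorithm}

\begin{theorem}\label{thm:ram}
The triplet distance between two trees of arbitrary degree with $n$ leaves can be computed deterministically in $\Oh(n\sqrt{\log n})$ time and $\Oh(n)$ space on the word RAM.
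\end{theorem}

\begin{proof}
Build $H$ and compute $S_0$ in $\Oh(n)$ time, using radix sort. The instance of the root is $T_2$ with all vectors zero.

To process the instance of $w_0$, apply Lemma~\ref{lem:chunk} to every chunk. This takes $\Oh(m+k(1+m/s))=\Oh(m)$ time and space. Parts (a) and (b) give~\eqref{eq:layer}. Part (c) and~\eqref{eq:green} give, for each edge, the frontier nodes $w$ for which it is active and the vectors $g_w(e)$. These lists have total length $\Oh(m)$. One scan of the Euler string of $T$ now distributes its symbols to the frontier nodes and yields their instances. We discard the old instance and continue with the internal frontier nodes.

By Lemma~\ref{lem:split}, each leaf takes part in $\Oh(\log n/\tau)=\Oh(\sqrt{\log n})$ instances, which gives the time bound. The instances stored at any moment have disjoint leaf sets, which gives the space bound. Correctness follows from Lemma~\ref{lem:formula}.
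\end{proof}

\section{Scaling to External Memory}
\label{sec:io}

\paragraph{Overview.}
We now evaluate the formula bottom-up in $H$. Each node merges the contractions of its two children, as in merge sort. Once the merger is reduced to a constant number of words, the mergers can be arranged in funnels.

\subsection{Reversing the Formula}

The green counts flow down $H$. Since the formula is linear in them, we can send their coefficients up instead. Let $\Phi_w(e)=(0,0)$ if $w$ is a leaf, and otherwise
\begin{equation}\label{eq:Phi}
\Phi_w(e)=\varphi_w(e)+\kappa_{w_1}\Phi_{w_1}(e)+\kappa_{w_2}\Phi_{w_2}(e).
\end{equation}
By induction, $\Phi_w(e)$ vanishes unless $e$ is active for $L(w)$.

\begin{lemma}\label{lem:reverse}
We have $S(T_1,T_2)=S_0+\sum_w\sum_e F_w(e)$, where
\[
F_w(e)=\psi_w(e)+\delta_{w_1}\Phi_{w_1}(e)\cdot b_w(e)+\delta_{w_2}\Phi_{w_2}(e)\cdot r_w(e).
\]
\end{lemma}

\begin{proof}
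Fix $e$ and omit it from the notation. Solve~\eqref{eq:Phi} for $\varphi_w$, and use that $g_w=0$ at the root and $\Phi_w=0$ at the leaves. This gives
\[
\sum_w\varphi_w\cdot g_w=\sum_w\sum_{i=1,2}\Phi_{w_i}\cdot(g_{w_i}-\kappa_{w_i}g_w).
\]
By Lemma~\ref{lem:top}, the last factor is $\delta_{w_1}b_w$ for $i=1$ and $\delta_{w_2}r_w$ for $i=2$. Now apply Lemma~\ref{lem:formula}.
\end{proof}

Again $F_w(e)=0$ unless $e$ is active for $L(w)$.

\subsection{Merging Without a Stack}

A merger must find lowest common ancestors without accessing $T_2$. For this we use a labeling scheme in the manner of Alstrup et al.~\cite{AGKR}. Order $T_2$ as in the construction of its own split tree. Postorder refers to this ordering.

\begin{lemma}\label{lem:names}
The nodes of $T_2$ have distinct names of $\Oh(\log n)$ bits such that, from the names of $p$ and $q$, we can find in $\Oh(1)$ time the name of $\lca(p,q)$ and which of $p,q$ comes first in postorder. The names of all leaves can be computed with $\Oh(1)$ scans and sorts.
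\end{lemma}

\begin{proof}
Names are strings over $\{0,1,\#,\$\}$. The \emph{code} of a trie leaf is the sequence of left ($0$) and right ($1$) turns that leads to it. Let $\pre(\text{root})$ be empty. For a node $u_i$ on a heavy path $u_0,\dots,u_t$, and a light child $c$ of $u_i$, define by concatenation
\begin{align*}
\name(u_i)&=\pre(u_t)\ (\text{code of $G_i$ in its path trie})\ \#,\\
\pre(c)&=\name(u_i)\ (\text{code of $L(c)$ in its fan trie})\ \$.
\end{align*}
The codes in a name spell a path in the split tree of $T_2$, and there are $\Oh(\log n)$ separators. So names have length $\Oh(\log n)$. The names of the leaves are produced by a preorder scan of that split tree with a stack.

Let $p\ne q$. If one name is a prefix of the other, its node is an ancestor of the other and comes later in postorder. Otherwise the names first differ inside two codes of the same trie, because those codes are prefix-free. Say $p$ has the $0$. Then $p$ comes first in postorder. If the trie is a fan trie, the name of the $\lca$ is the common prefix up to the preceding $\#$. If it is a path trie, the $\lca$ is the higher of the two heavy path nodes, and its name is $\name(q)$ up to the following $\#$. The preceding separator, or its absence, tells the two cases apart. All of this needs only masks and searches for the highest or lowest set bit, which take $\Oh(1)$ time~\cite{FW}.
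\end{proof}

With one more sort we store the names at the leaves of $H$. The \emph{stream} $\sigma_w$ of a node $w$ of $H$ lists the nodes $v$ of $T_2|L(w)$ in postorder. For each $v$ it contains a \emph{header} with $\name(v)$ and $|L(w)\cap L(v)|$. The header is followed, from left to right, by an \emph{edge record} for each edge $e=(v,c)$ active for $L(w)$. This record holds the name of some node in the subtree of $c$, the number $|L(w)\cap L(c)|$, and $\Phi_w(e)$. The stream has at most $4|L(w)|$ records of $\Oh(1)$ words each. For a leaf $w$ it is a single header.

\begin{lemma}\label{lem:merge}
There is a merger with $\Oh(1)$ words of state that reads $\sigma_{w_1}$ and $\sigma_{w_2}$ once from left to right, writes $\sigma_w$, and computes $\sum_eF_w(e)$, in $\Oh(|L(w)|)$ time.
\end{lemma}

\begin{proof}
The merger handles the nodes of $T_2|L(w)$ in postorder. Between two nodes it has consumed exactly the input records of the nodes already handled. It remembers the last node handled and the last header consumed from each $\sigma_{w_i}$, whose node we call $p_i$. It also looks ahead to the next header of $\sigma_{w_i}$, whose node we call $q_i$.

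Let $v$ be the next node to handle. We first observe:
\begin{quote}
$(*)$ If $v$ is not a node of $T_2|L(w_i)$ but $L(v)$ meets $L(w_i)$, then $p_i$ is the $\lca$ of $L(v)\cap L(w_i)$, and it is a proper descendant of $v$.
\end{quote}
Indeed, the subtree of $v$ is a contiguous segment of the postorder ending at $v$. All nodes of $T_2|L(w_i)$ in this segment are descendants of that $\lca$, so it is the last of them.

\emph{Finding $v$.} The candidates are $q_1$, $q_2$ and $\lca(p_1,p_2)$, as far as they exist. The last is a candidate only if it comes after the last node handled. All candidates are unhandled nodes of $T_2|L(w)$. If $v$ belongs to $T_2|L(w_i)$, then $v=q_i$. If $v$ belongs to neither contraction, then all its red leaves are below one child and all its blue leaves are below another, and both sets are nonempty. By $(*)$, $v=\lca(p_1,p_2)$. So $v$ is the first candidate in postorder.

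\emph{Handling $v$.} For $i=1,2$ we obtain $|L(w_i)\cap L(v)|$ and a list of records for the children of $v$ whose leaves meet $L(w_i)$. There are three cases.
\begin{itemize}
\item If $v=q_i$, the count is in the header and the list follows it in $\sigma_{w_i}$.
\item If $v\ne q_i$ and $p_i$ is a descendant of $v$, then by $(*)$ the count is that of $p_i$. Only one child meets $L(w_i)$, so its edge is not active for $L(w_i)$. The list is the single record consisting of $\name(p_i)$, the count of $p_i$, and $(0,0)$.
\item Otherwise, by $(*)$, the count is zero and the list is empty.
\end{itemize}
Write the header of $v$ and merge the two lists. Two records refer to the same child exactly when the $\lca$ of their named nodes is not $v$. If they refer to different children, postorder tells which is first. A child missing from list $i$ has count zero and $\Phi_{w_i}=(0,0)$. For every edge $e=(v,c)$ active for $L(w)$, we thus know $r_w(e)$, $b_w(e)$, $\Phi_{w_1}(e)$ and $\Phi_{w_2}(e)$. We compute $F_w(e)$, and write the edge record using~\eqref{eq:Phi}. Each record takes $\Oh(1)$ time.
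\end{proof}

\subsection{The Funnels}

The following construction and its analysis adapt lazy funnelsort~\cite{BF02}. We give the details because our merge tree is not complete and our mergers create new records.

Given $\varepsilon$, fix an integer $d\ge2$ with $\frac{2d-1}{2d+2}\ge\frac1{1+\varepsilon}$. To compute $\sigma_{w_0}$ for an internal node $w_0$ with $m$ leaves, let $h$ be the largest power of two with $2^{(d+1)h}\le m$, or $h=1$ if there is none. Define the layer and frontier of $w_0$ as before, with $h$ in place of $\tau$. Recursively compute the streams of the at most $2^h$ frontier nodes into arrays. Then run the mergers of the layer as a \emph{funnel} of height $h$.

A funnel of height $1$ is one merger. A funnel of height $j\ge2$ consists of a top funnel and at most $2^{j/2}$ bottom funnels, all of height $j/2$. Each bottom funnel writes to the top funnel through a buffer of $2^{dj}$ records. Parts that do not exist in $H$ are omitted. The subfunnels and buffers are stored consecutively. The size satisfies $A(j)\le(2^{j/2}+1)A(j/2)+\Oh(2^{j/2+dj})$, so $A(j)=\Oh(2^{(d+1)j})$. The whole funnel thus has size $\Oh(m)$, and its mergers and pointers can be set up in $\Oh(2^h)$ steps.

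When a merger is \emph{invoked}, it runs until its output buffer is full or its stream is complete. If it needs a record from an empty buffer whose producer has not finished, it invokes the producer. The root is invoked once, with an output array that holds its whole stream.

\begin{theorem}\label{thm:io}
For every fixed $\varepsilon>0$, a deterministic cache oblivious algorithm computes the triplet distance between two trees of arbitrary degree with $n$ leaves in $\Oh(n\log n)$ time and $\Oh(n)$ space, using $\Oh(\sort(n))$ I/Os whenever $M\ge B^{1+\varepsilon}$. If $M$ and $B$ are known, the same bounds hold without the tall cache assumption.
\end{theorem}

\begin{proof}
The preprocessing consists of $\Oh(1)$ scans and sorts. Every merger is run to completion, so Lemmas~\ref{lem:reverse} and~\ref{lem:merge} give correctness. The time is $\Oh(\sum_w|L(w)|)=\Oh(n\log n)$. We allocate working space as a stack. By Lemma~\ref{lem:split}, $m$ halves at least every $16$ nested calls, so a call with $m$ leaves uses $\Oh(m)$ contiguous words in total.

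Let $c_0$ be a sufficiently large constant. If $M$ is bounded by a constant, the time bound implies the I/O bound, so assume that $M$ is large. A recursive call is \emph{small} if $m\le M/c_0$, and \emph{large} otherwise. The working space, the output and the subtree of $H$ of a small call fit in the cache. It costs $\Oh(1+m/B)$ I/Os, including its recursive calls.

Consider a large call. By the choice of $d$,
\begin{equation}\label{eq:tall}
B\le M^{(2d-1)/(2d+2)}.
\end{equation}
Hence $2^h\le m^{1/(d+1)}=\Oh(m/B)$. This pays for setting up the funnel and for the additive constants of its small children.

Let $j\le h$ be the largest power of two with $2^{(d+1)j}\le M/c_0$, and call the subfunnels of height $j$ \emph{base funnels}. We have $2^{2(d+1)j}>M/c_0$, by the maximality of $j$ if $j<h$, and by that of $h$ if $j=h$. So $j=\Omega(\log M)$, and~\eqref{eq:tall} gives $B=\Oh(2^{(2d-1)j})$. Also by~\eqref{eq:tall}, $2^jB=o(M)$. A base funnel therefore fits in the cache together with one block for each of its inputs and its output. Loading all of this costs
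\[
\lambda=\Oh(2^{(d+1)j}/B+2^j)=\Oh(2^{2dj}/B)
\]
I/Os. Once it is loaded, the base funnel costs $\Oh(1/B)$ I/Os per record entering or leaving it. The total number of such records is $\Oh(mh/j)$.

If $j=h$, there is a single load, of cost $\Oh(m/B+2^h)=\Oh(m/B)$. Otherwise $2j\le h$. Charge each invocation of the root of a base funnel for loading it and for reloading its caller afterwards. Buffers between base funnels hold at least $2^{2dj}$ records. So every invocation except the last writes that many records, and the charge is $\Oh(1/B)$ per record. The last invocations of the at most $2^h$ base funnels cost $\Oh(2^h\lambda)=\Oh(2^{(d+1)h}/B)=\Oh(m/B)$ in total.

A large call thus costs $\Oh(mh/(B\log M))$ I/Os, apart from its recursive calls. Over the calls containing a fixed leaf, the values $h$ add up to $\Oh(\log n)$. Indeed, every such call but the last descends $h$ levels of $H$, and the last has $h=\Oh(\log n)$. The maximal small calls have disjoint leaf sets. The total is $\Oh(\frac nB(1+\log_Mn))=\Oh(\sort(n))$.

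If $M$ and $B$ are known, use buffers of constant size. Take $h=1$ in small calls and $h=\lfloor\log(M/(c_0B))\rfloor$ in large calls. The mergers of a large call and one block per input fit in the cache, so the call costs $\Oh(m/B+2^h)=\Oh(m/B)$ I/Os. By Lemma~\ref{lem:split}, each leaf lies in $\Oh(1+\log_{M/B}\frac nB)$ large calls.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

\subsection{Counting Inversions}

Let $\Cat(a_1,\dots,a_N)$ be the binary caterpillar in which $a_1,a_2$ are siblings and each later leaf is attached above all earlier ones. Let $\inv(\pi)$ be the number of inversions of a permutation $\pi$ of $1,\dots,N$. The connection between caterpillars and planar counting underlies~\cite{JL}. We need the following elementary identity.

\begin{lemma}\label{lem:inv}
For every permutation $\pi$ of $1,\dots,N$,
\begin{align*}
\inv(\pi)={}&D\bigl(\Cat(0,1,\dots,N),\Cat(0,\pi(1),\dots,\pi(N))\bigr)\\
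&-D\bigl(\Cat(1,\dots,N),\Cat(\pi(1),\dots,\pi(N))\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Triplets without $0$ contribute equally to both distances. The triplet $\{0,i,j\}$ has topology $0i|j$ exactly when $i$ precedes $j$. So it differs in the first pair of trees exactly when $i$ and $j$ are inverted.
\end{proof}

An $o(n\sqrt{\log n})$ time algorithm for the triplet distance, even on binary caterpillars, would therefore count inversions in $o(n\sqrt{\log n})$ time.

\subsection{The Comparison Model}

In the \emph{comparison model}, leaf labels are atoms from an ordered universe. They can only be copied and compared, with outcome $<$, $=$ or $>$. Computation on all other data is unrestricted. The two trees are promised to have the same label set. This is the model in which $\sort(n)$ is the complexity of sorting~\cite{AV}. Theorem~\ref{thm:io} holds in it, since the input labels are used only in the sort that renames them.

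Consider the following problem. One array holds atoms $a_0<a_1<\dots<a_N$. A second array, sharing no block with the first, holds $a_{\pi(1)},\dots,a_{\pi(N)}$. The task is to compute $\inv(\pi)$. By Lemma~\ref{lem:inv}, two distance computations and $\Oh(1)$ scans solve it. Fix a deterministic algorithm for this problem.

Comparison lower bounds for inversions are known, see~\cite{HMM}. We need a version that also allows comparisons with the sorted array.

\begin{lemma}\label{lem:distinct}
Different permutations give different sequences of comparison outcomes.
\end{lemma}

\begin{proof}
Suppose that $\pi\ne\pi'$ give the same sequence. Let $\Delta$ be the set of positions where they differ, and let $V=\pi(\Delta)=\pi'(\Delta)$. In passing from $\pi$ to $\pi'$, the entry holding $\min V$ increases and the entry holding $\max V$ decreases. So there are positions $i,i'$ such that $\pi(i)<\pi(i')$ are consecutive in $V$, entry $i$ increases, and entry $i'$ decreases. Then $\pi'(i)\ge\pi(i')$ and $\pi'(i')\le\pi(i)$.

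Let $\pi''$ be $\pi$ with entries $i$ and $i'$ exchanged. Each entry of $\pi''$ lies weakly between the corresponding entries of $\pi$ and $\pi'$. Hence every comparison made that involves the sorted array or a position outside $\Delta$ has the same outcome for $\pi''$. Two positions in $\Delta$ are ordered alike by $\pi$ and $\pi''$, except for the pair $i,i'$. This pair is never compared, since $\pi$ and $\pi'$ order it differently. So the algorithm gives the same answer for $\pi$ and $\pi''$. But their inversion numbers have different parity.
\end{proof}

Cut an execution into \emph{phases}, each ending as soon as $2M$ distinct memory cells have been accessed in it. The phases do not depend on $B$. Let $k_i$ be the number of blocks accessed in phase $i$. The next lemma is an encoding version of the arguments for sorting in~\cite{AV,AKL,BF03}.

\begin{lemma}\label{lem:encode}
Suppose that every execution has at most $P$ phases and satisfies $\sum_ik_i\le K$. Then
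\[
N\log\frac N{\mathrm{e}B}\le\Oh\bigl(MP\log(K/P+2)\bigr).
\]
\end{lemma}

\begin{proof}
We encode $\pi$ for a decoder that simulates the algorithm. At the start of each phase, the decoder knows all data other than atoms, which cells hold atoms, and the relative order, with ties, of the atoms within each block. Initially this takes $N\log B+\Oh(1)$ bits, since the first array is sorted. We treat the $\Oh(1)$ registers as extra blocks accessed in every phase.

For a phase accessing $k$ blocks, number them in order of first access. Write down $k$ and the following:
\begin{enumerate}
\item the set of accessed cells in these blocks;
\item for the atoms in these cells at the start of the phase, in sorted order, the block number of each and whether it equals the previous atom;
\item for the atoms in these cells at the end of the phase, the multiset of their positions among the untouched atoms of their own blocks.
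\end{enumerate}
Item 2 takes $\Oh(M\log(k+2))$ bits. So do items 1 and 3, since each is a multiset of $\Oh(M)$ elements from a universe of size $k(2B+1)=\Oh(kM)$.

When a block is first accessed, items 1 and 2 and its known internal order give the ranks of its accessed atoms among all atoms of the phase. The decoder can therefore answer every comparison in the phase. At the end it knows the order of the atoms in the accessed cells, and item 3 restores the order within each block.

By Lemma~\ref{lem:distinct} the encoding determines $\pi$, so some encoding has at least $\log N!\ge N\log(N/\mathrm{e})$ bits. By concavity, $\sum_i\log(k_i+2)\le P\log(K/P+2)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
For deterministic algorithms in the comparison model, the following hold even for binary caterpillars with at most $n$ leaves.
\begin{enumerate}
\item Computing the triplet distance takes $\Omega(\sort(n))$ I/Os in the worst case.
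\item For no constant $c_1$ is there a cache oblivious algorithm using $\Oh(\sort(n))$ I/Os for all $M\ge c_1B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=n-1$, and suppose that the resulting algorithm for inversions uses at most $t$ I/Os. Phase $i$ causes at least $k_i-M/B$ I/Os. For a complete phase $k_i\ge2M/B$, so this is at least $k_i/2\ge M/B$. The hypotheses of Lemma~\ref{lem:encode} therefore hold with
\begin{equation}\label{eq:PK}
P=tB/M+1,\qquad K=2t+M/B.
\end{equation}

For the first statement, note that a distance algorithm needs $\Omega(n/B)$ I/Os. Given two equal caterpillars, it must read all but two labels of the second, since otherwise two unread labels can be exchanged to make the distance positive. This proves the statement for $N<M$, and it shows that the scans of the reduction change the cost by only a constant factor. For $N\ge M$ it also lets us assume $M=\Oh(tB)$. Since $K/P\le2M/B$, Lemma~\ref{lem:encode} gives $N\log\frac N{\mathrm{e}B}=\Oh(tB\log\frac MB)$, as required.

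For the second statement, we may take $c_1$ to be a large integer. Let $M=c_1B$ and $N=M^2$, with $B$ tending to infinity. The executions of a cache oblivious algorithm are the same for all block sizes. With block size $1$ it uses $\Oh(N\log_MN)=\Oh(M^2)$ I/Os, so by~\eqref{eq:PK} we can take $P=\Theta(M)$. With block size $B$ it uses $\Oh(M\log M)$ I/Os, so we can take $K=\Oh(M\log M)$. Lemma~\ref{lem:encode} now gives $M^2\log M=\Oh(M^2\log\log M)$, a contradiction.
\end{proof}

The second statement is the analogue of the theorem of Brodal and Fagerberg~\cite{BF03} for sorting, and the use of two block sizes is theirs.

\section{Conclusion}
\label{sec:concl}

The triplet distance between arbitrary trees can be computed in $\Oh(n\sqrt{\log n})$ time. Its deterministic I/O complexity in the comparison model is $\Theta(\sort(n))$, and a cache oblivious algorithm attains this bound when the cache is tall. The following questions remain.
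\begin{itemize}
\item Is linear time possible on the word RAM? We have not settled this. Lemma~\ref{lem:inv} shows that it would give a linear time algorithm for counting inversions, but it is not an unconditional lower bound.
\item Does the triplet distance reduce in linear time to counting inversions, or to offline range counting?
\item Does the merger of Lemma~\ref{lem:merge} lead to an implementation faster than that of~\cite{BM}?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AV} A.~Aggarwal and J.\,S. Vitter. The input/output complexity of sorting and related problems. \emph{Commun. ACM} 31(9), 1988.
\bibitem{AGKR} S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe. Nearest common ancestors: a survey and a new algorithm for a distributed environment. \emph{Theory Comput. Syst.} 37(3), 2004.
\bibitem{AKL} L.~Arge, M.~Knudsen, and K.~Larsen. A general lower bound on the I/O-complexity of comparison-based algorithms. \emph{WADS}, 1993.
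\bibitem{BDF} M.\,S. Bansal, J.~Dong, and D.~Fern\'andez-Baca. Comparing and aggregating partially resolved trees. \emph{Theor. Comput. Sci.} 412(48), 2011.
\bibitem{BF02} G.\,S. Brodal and R.~Fagerberg. Cache oblivious distribution sweeping. \emph{ICALP}, 2002.
\bibitem{BF03} G.\,S. Brodal and R.~Fagerberg. On the limits of cache-obliviousness. \emph{STOC}, 2003.
\bibitem{BFMPS} G.\,S. Brodal, R.~Fagerberg, T.~Mailund, C.\,N.\,S. Pedersen, and A.~Sand. Efficient algorithms for computing the triplet and quartet distance between trees of arbitrary degree. \emph{SODA}, 2013.
\bibitem{BM} G.\,S. Brodal and K.~Mampentzidis. Cache oblivious algorithms for computing the triplet distance between trees. \emph{ESA}, 2017; \emph{ACM J. Exp. Algorithmics} 26, 2021. arXiv:1706.10284.
\bibitem{CP} T.\,M. Chan and M.~P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. \emph{SODA}, 2010.
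\bibitem{CPQ} D.\,E. Critchlow, D.\,K. Pearl, and C.~Qian. The triples distance for rooted bifurcating phylogenetic trees. \emph{Syst. Biol.} 45(3), 1996.
\bibitem{Dobson} A.\,J. Dobson. Comparing the shapes of trees. \emph{Combinatorial Mathematics III}, 1975.
\bibitem{DG} B.~Dudek and P.~Gawrychowski. Computing quartet distance is equivalent to counting 4-cycles. \emph{STOC}, 2019.
\bibitem{Fred} G.\,N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.} 14(4), 1985.
\bibitem{FW} M.\,L. Fredman and D.\,E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47(3), 1993.
\bibitem{FLPR} M.~Frigo, C.\,E. Leiserson, H.~Prokop, and S.~Ramachandran. Cache-oblivious algorithms. \emph{FOCS}, 1999.
\bibitem{GM} E.\,N. Gilbert and E.\,F. Moore. Variable-length binary encodings. \emph{Bell Syst. Tech. J.} 38(4), 1959.
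\bibitem{HPV} J.\,E. Hopcroft, W.\,J. Paul, and L.\,G. Valiant. On time versus space and related problems. \emph{FOCS}, 1975.
\bibitem{HMM} I.~Hu, D.~van Melkebeek, and A.~Morgan. Lower bound techniques in the comparison-query model and inversion minimization on trees. arXiv:2211.12441, 2022.
\bibitem{JL} J.~Jansson and W.\,L. Lee. Fast algorithms for the rooted triplet distance between caterpillars. \emph{FCT}, 2021.
\bibitem{JR} J.~Jansson and R.~Rajaby. A more practical algorithm for the rooted triplet distance. \emph{J. Comput. Biol.} 24(2), 2017.
\bibitem{KK} D.~Kempa and T.~Kociumaka. On the hardness hierarchy for the $\Oh(n\sqrt{\log n})$ complexity in the word RAM. \emph{STOC}, 2025. arXiv:2503.21049.
\bibitem{Sand} A.~Sand, G.\,S. Brodal, R.~Fagerberg, C.\,N.\,S. Pedersen, and T.~Mailund. A practical $\Oh(n\log^2n)$ time algorithm for computing the triplet distance on binary trees. \emph{BMC Bioinformatics} 14(Suppl 2), 2013.
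\end{thebibliography}

\end{document}
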